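\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,titlesec}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\titleformat{\section}{\normalfont\scshape\centering}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection}{1em}{}[]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
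\newcommand{\hX}{\hat{X}}
\newcommand{\bbeta}{\overline{\beta}}
\newcommand{\oma}{\omega_{\mathrm{a}}}
\newcommand{\omred}{\omega_{\mathrm{red}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\DHm}{DH}
\DeclareMathOperator{\Eul}{Eul}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}

\title{\normalsize\bfseries A SHORT PROOF OF NORM-SQUARE LOCALIZATION\\ FOR HAMILTONIAN $LG$-SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Loizides' formula, which writes a twisted Duistermaat-Heckman distribution of a proper Hamiltonian $LG$-space as a sum over the critical values of the norm-square of the moment map. The proof includes the description of the terms by polarized completions, their reduction to cross-sections, and their explicit evaluation. The main tool is Witten's deformation. On a compactly supported test function it localizes exactly at a finite value of the parameter, so Stokes' theorem is only ever applied to compactly supported forms.
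\end{abstract}

\section{Introduction}

Suppose a compact Lie group acts on a symplectic manifold with moment map $\phi$. Much of the equivariant topology of the action is governed by the critical points of $\|\phi\|^2$. Kirwan \cite{Kirwan} used them to study the cohomology of symplectic quotients. Witten \cite{Witten} showed that equivariant integrals concentrate near these points when a large exact term is added to the equivariant symplectic form. Working in equivariant cohomology with generalized coefficients, Paradan \cite{Paradan1,Paradan2} turned this into an explicit formula for twisted Duistermaat-Heckman (DH) distributions. Woodward \cite{Woodward} gave another proof. Harada and Karshon \cite{HK} derived such formulas from non-compact cobordisms, and described each term as the DH distribution of a \emph{polarized completion} of a neighbourhood of the critical set.

Loizides \cite{L} extended this theory to loop groups. Let $\Psi:\calM\to L\lieg^*$ be a proper Hamiltonian $LG$-space, and let $\frakm$ be one of its twisted DH distributions on the Lie algebra $\liet$ of a maximal torus. His theorem states that
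\begin{equation}\label{Goal}
\frakm=\sum_{\beta\in W\cdot\calB}\frakm_\beta ,
\end{equation}
where $W$ is the Weyl group and $\calB$ labels the pieces of the critical set of $\|\Psi\|^2$. The sum is locally finite, and $\frakm_\beta$ is supported in $\{x:\pair{x}{\beta}\ge|\beta|^2\}$. The terms are DH distributions of polarized completions, and they can be computed in finite-dimensional cross-sections. After a small generic shift of the origin they are explicit integrals over reduced spaces. We prove all of these statements (Theorems \ref{Main}, \ref{Cross}, \ref{Explicit} and Proposition \ref{Perturb}).

The proof in \cite{L} rests on the Harada-Karshon theorem. To evaluate a term it constructs a polarized completion, using the coisotropic embedding theorem and minimal coupling, and then applies abelian localization with generalized coefficients on a non-compact vector bundle. The argument below needs none of these, and takes no Fourier transforms. It has three steps.
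\begin{enumerate}
\item Witten's deformation does not decrease the norm of the moment map. Hence, for a compactly supported test function, the deformed integral is constant in the parameter, and for large values its integrand is \emph{supported} near the critical set. This gives \eqref{Goal}, and shows that each term lives in a half-space.
\item The local integrals are homotopy invariant, so a Thom form in the integrand can be exchanged for restriction to a submanifold. Applied once, this gives the reduction to cross-sections.
\item Applied a second time, it computes $q(\partial)$ of a term, where $q$ is a product of weights. The operator $q(\partial)$ is injective on distributions supported in the half-space, so this determines the term.
\end{enumerate}

The ingredients have earlier sources, and our contribution is the short route through them. The deformation and its positivity are Witten's. The local integrals of Section 2.2 are an elementary substitute for integration against Paradan's classes $P_\lambda$ \cite{Paradan2}. The closest precedent is Woodward's paper: \cite[\S3.1]{Woodward} tests the same deformation against compactly supported functions, and \cite[\S2]{Woodward} singles out the inverse of the Euler class by its support, in the spirit of \cite{GLS}. Dividing a Thom class by an Euler class goes back to Atiyah and Bott \cite{AB}. The idea of reaching the cross-section by factoring a Thom form is taken from \cite{L}.

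For moduli spaces of flat connections, \eqref{Goal} is the Boysal-Vergne decomposition of Bernoulli series \cite{BV}. A derivation of \eqref{Goal} from that decomposition and the fixed point formula of \cite{AMW} is announced in \cite{L}, with details deferred to \cite{Lthesis}; we use neither result. Paradan's method is applied to loop group spaces in \cite{Lindex}.

Section 2 treats torus actions. Section 3 recalls the two constructions needed to define $\frakm$, and describes the cross-sections. Section 4 proves the formula and evaluates its terms, and Section 5 checks the signs on an example.

\bigskip
\noindent\textbf{Notation.} $G$ is a compact connected Lie group with maximal torus $T$, Weyl group $W$ and integral lattice $\Lambda=\ker(\exp)\subset\liet$. An invariant inner product on $\lieg$ identifies $\liet^*$ with $\liet$. Weights are real, and are viewed both as vectors and as linear polynomials. A polynomial $p$ on $\liet$ gives a constant coefficient operator $p(\partial)$ on $\liet$. Orthogonal complements in $\lieg$ are marked by $\perp$, and those in $\liet$ by $\circ$. Orthogonal projection onto an affine subspace $\Delta\subset\liet$ is $\pr_\Delta$. The positive roots give $\liet^\perp$ a complex structure, hence an orientation.

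On a $T$-manifold $N$, $\liet_m$ is the stabilizer of $m$ in $\liet$, and $X_N$ is the vector field generated by the flow $\exp(-tX)$. We use the Cartan model, with $d_T=d-\iota(X_N)$, and usually omit pullbacks. Besides the slice theorem and homotopy invariance, we use the following standard facts \cite{GS}. An oriented $T$-vector bundle of even rank has \emph{Thom forms} (closed equivariant forms with fibre integral $1$) supported in arbitrarily small disc bundles. Two Thom forms on an open ball in a representation differ by $d_T$ of a compactly supported form. The restriction of a Thom form to the zero section represents the Euler class. For a complex bundle this is the top equivariant Chern class, equal to $-a$ for a line of weight $a$ over a point.

\section{Witten's deformation and norm-square localization}

In this section $N$ is an oriented $T$-manifold with a closed equivariant $2$-form $\omega-\phi$. Thus $\omega$ is invariant and closed, $\phi:N\to\liet$ is invariant, and $\iota(X_N)\omega=-d\pair{\phi}{X}$. We allow $\omega$ to be degenerate.

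\subsection{Twisted DH distributions.}
For an equivariant form $\alpha=\sum_k\alpha_kp_k$, with $\alpha_k$ invariant forms and $p_k$ polynomials, and for $f\in C_c^\infty(\liet)$, put
\begin{equation}\label{Integrand}
I(\alpha,f)=e^{\omega}\sum_k\alpha_k\,\phi^*\big(p_k(-\partial)f\big).
\end{equation}
This form is supported in $\supp\alpha\cap\phi^{-1}(\supp f)$. If $\alpha$ is closed and $\phi$ is proper on $\supp\alpha$, the \emph{twisted DH distribution} is defined by
\[ \pair{\DHm(N,\omega,\phi,\alpha)}{f}=\int_N I(\alpha,f). \]

\begin{lemma}\label{Stokes}
Let $\omega-\phi$ and $\alpha$ be closed equivariant forms on $N\times[0,1]$, with $\supp\alpha\cap\phi^{-1}(\supp f)$ compact. Then $I(\alpha,f)$ has the same integral over $N\times\{0\}$ and $N\times\{1\}$.
\end{lemma}
\begin{proof}
Let $X_j$ be an orthonormal basis of $\liet$, with contractions $\iota_j$ and partial derivatives $\partial_j$. Since $\iota_je^\omega=-d\pair{\phi}{X_j}\,e^\omega$, the Leibniz rule gives
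\[ dI(\alpha,f)=I(d_T\alpha,f)-\sum_j\iota_jI(\alpha,\partial_jf). \]
The first term vanishes, and a contraction has no component of top degree. Now apply Stokes' theorem.
\end{proof}

\subsection{Localized distributions.}
Fix a closed equivariant form $\alpha$ and an invariant $1$-form $\lambda$ on $N$. Define $\mu:N\to\liet$ by $\pair{\mu}{X}=\lambda(X_N)$, so that $d_T\lambda=d\lambda-\mu$. Let $I_t(\alpha,f)$ be the form \eqref{Integrand} for the deformed pair $(\omega+t\,d\lambda,\ \phi+t\mu)$.

Instead of properness of $\phi$, suppose that the \emph{localizing set}
\[ C=\mu^{-1}(0)\cap\supp\alpha \]
is compact. Choose an invariant, relatively compact open set $U\supset C$. Since $\phi$ is bounded on $\overline U$, there is a constant $c$, depending only on $U$ and $\supp f$, such that
\[ \overline U\cap\supp\alpha\cap(\phi+t\mu)^{-1}(\supp f)\ \subset\ \overline U\cap\supp\alpha\cap\{|\mu|\le c/t\}. \]
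The compact sets on the right decrease to $C$ as $t\to\infty$, so they lie in $U$ for $t\ge t_0$. Lemma \ref{Stokes}, applied to $\omega-\phi+d_T(t\lambda)$ on $U\times[t_0,t_1]$, shows that $\int_UI_t(\alpha,f)$ is constant for $t\ge t_0$. The constant does not depend on $U$, because the supports eventually lie in any given neighbourhood of $C$.

\begin{definition}
The \emph{localized distribution} is given by
\[ \pair{\DHm^\lambda(N,\omega,\phi,\alpha)}{f}=\int_UI_t(\alpha,f),\qquad t\gg0 . \]
It is a distribution because $t_0$ depends on $f$ only through a bound on its support. We write $\DHm^\lambda(N,\alpha)$ when $\omega$ and $\phi$ are understood.
\end{definition}

\begin{proposition}\label{Rules}
Localized distributions obey the following rules.
\begin{enumerate}[(a)]
\item One may replace $N$ by any invariant neighbourhood of $C$. The distribution is additive when $C$ is a disjoint union of invariant compact sets, and is zero when $C$ is empty. For a polynomial $p$, $\DHm^\lambda(N,p\alpha)=p(\partial)\DHm^\lambda(N,\alpha)$.
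\item If $\omega-\phi$, $\alpha$, $\lambda$ are given on $N\times[0,1]$, with compact localizing set, then the two ends have the same localized distribution. In particular, $\omega-\phi$ may be replaced by any cohomologous form, and $\alpha$ by $\alpha+d_T\kappa$ if $\mu^{-1}(0)\cap\supp\kappa$ is compact.
\item Let $N$ be an open disc bundle of even rank over $S$, with base and fibres compatibly oriented. Let $\tau$ be a Thom form supported in a closed disc bundle $D\subset N$. If $\mu^{-1}(0)\cap D\cap\supp\alpha$ is compact, then $\DHm^\lambda(N,\tau\alpha)=\DHm^\lambda(S,\alpha)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) is immediate from the definition. For (b), choose $U$ so that $U\times[0,1]$ contains the localizing set, and apply Lemma \ref{Stokes} with $t$ large. The special cases use $\omega-\phi+d_T(s\sigma)$ and $\alpha+d_T(s\kappa)$, where $s\in[0,1]$ and $\sigma$ is an invariant $1$-form.

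For (c), pull back $\omega-\phi$, $\alpha$ and $\lambda$ along $(y,s)\mapsto sy$, leaving $\tau$ unchanged. The localizing set of this family lies in $D\times[0,1]$, over the projection to $S$ of the compact set in the hypothesis. It is therefore compact, and (b) applies. At $s=0$ everything except $\tau$ is pulled back from $S$, and integration over the fibres gives the result.
\end{proof}

\subsection{Taming maps and polarized completions.}
A \emph{taming map} is an invariant smooth map $v:N\to\liet$. It defines a vector field $v_N(m)=v(m)_N(m)$. Choose an invariant Riemannian metric and take $\lambda=(v_N,\cdot)$. Then
\begin{equation}\label{Positive}
\pair{\mu}{v}=|v_N|^2 ,
\end{equation}
so $\mu$ and $v_N$ have the same zeros. By rule (b), $\DHm^\lambda$ does not depend on the metric, and we denote it by $\DHm^v$. On an invariant submanifold, $\lambda$ restricts to the $1$-form defined by the restriction of $v$. In the next two propositions $C$ is assumed compact.

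\begin{proposition}\label{Support}
If $\phi=\beta$ and $v=b$ are constant on $C$, then $\DHm^v(N,\alpha)$ is supported in $\{x:\pair{x-\beta}{b}\ge0\}$.
\end{proposition}
\begin{proof}
Suppose $\supp f$ misses this set. If $U$ is small, then $\pair{x-\phi(m)}{v(m)}<0$ for all $x\in\supp f$ and $m\in U$. By \eqref{Positive}, the point $x=\phi(m)+t\mu(m)$ violates this inequality for every $t\ge0$. Hence $I_t(\alpha,f)$ vanishes on $U$.
\end{proof}

Call a closed equivariant $2$-form $\tilde\omega-\tilde\phi$ on $N$ a \emph{$v$-polarized completion} if it is cohomologous to $\omega-\phi$ and $\pair{\tilde\phi}{v}$ is proper and bounded below on $\supp\alpha$. This includes the completions used in \cite{HK,L}. There $N$ deforms onto a set of zeros of $v_N$ on which the two forms agree, so the forms are cohomologous.

\begin{proposition}\label{Completion}
Suppose $v$ and $\phi$ are bounded. Then $v$-polarized completions exist, and each of them satisfies $\DHm(N,\tilde\omega,\tilde\phi,\alpha)=\DHm^v(N,\omega,\phi,\alpha)$.
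\end{proposition}
\begin{proof}
Let $\rho\ge0$ be a proper invariant function on $N$. Let $\chi\ge0$ be an invariant function which vanishes near $\{v_N=0\}$ and equals $1$ on $\supp\alpha$ outside a compact set. Adding $d_T(\chi\rho|v_N|^{-2}\lambda)$ to $\omega-\phi$ adds $\chi\rho$ to $\pair{\phi}{v}$, and so gives a completion.

For any completion, \eqref{Positive} gives $\pair{\tilde\phi+t\mu}{v}\ge\pair{\tilde\phi}{v}$. Since $v$ is bounded, the deformed integrands for a given $f$ and all $t\ge0$ are supported in one compact set $\supp\alpha\cap\{\pair{\tilde\phi}{v}\le c\}$. Lemma \ref{Stokes} then gives $\DHm(N,\tilde\omega,\tilde\phi,\alpha)=\DHm^v(N,\tilde\omega,\tilde\phi,\alpha)$, and rule (b) removes the tildes.
\end{proof}

\subsection{The localization theorem.}
Fix $\gamma\in\liet$ and take $v=\phi-\gamma$. The values of $\phi$ at zeros of $v_N$ are the \emph{critical values}. Call $\Delta_m=\phi(m)+\liet_m^\circ$ the \emph{wall} of $m\in N$. Then
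\begin{equation}\label{Walls}
v_N(m)=0\iff\phi(m)-\gamma\in\liet_m\iff\phi(m)=\pr_{\Delta_m}(\gamma).
\end{equation}
The points of a compact set have only finitely many walls. Indeed, by the slice theorem only finitely many stabilizers $\lieh$ occur, the set meets only finitely many components of each $N^{\lieh}$, and $\pr_\lieh\phi$ is constant on each component. So if $\phi$ is proper on $\supp\alpha$, the critical values taken on $\supp\alpha$ form a closed discrete set. For $\beta\in\liet$, let $N_\beta$ be the inverse image under $\phi$ of a small open ball about $\beta$, containing no other such value.

\begin{theorem}\label{Torus}
If $\phi$ is proper on $\supp\alpha$, then
\[ \DHm(N,\omega,\phi,\alpha)=\sum_\beta\DHm^v(N_\beta,\omega,\phi,\alpha). \]
The term for $\beta$ is supported in $\{x:\pair{x-\beta}{\beta-\gamma}\ge0\}$, and the sum is locally finite.
\end{theorem}
\begin{proof}
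The support statement is Proposition \ref{Support}. The set in question has distance $|\beta-\gamma|$ from $\gamma$, which gives local finiteness. Now let $f$ be supported in $\{|x-\gamma|\le R\}$, so that only the terms with $|\beta-\gamma|\le R$ contribute. By \eqref{Positive},
\[ |\phi+t\mu-\gamma|^2=|v|^2+2t|v_N|^2+t^2|\mu|^2 . \]
Hence for $t\ge0$ the form $I_t(\alpha,f)$ is supported in $\supp\alpha\cap\{|v|\le R,\ t|\mu|\le R\}$. These sets are compact and decrease with $t$, so $\int_NI_t(\alpha,f)$ is independent of $t\ge0$ by Lemma \ref{Stokes}. Their intersection is the union of the localizing sets of the $N_\beta$ with $|\beta-\gamma|\le R$. So for large $t$ the integral is the right side paired with $f$, while for $t=0$ it is the left side.
\end{proof}

\section{Hamiltonian $LG$-spaces and their abelianizations}

\subsection{The associated q-Hamiltonian space.}
A proper Hamiltonian $LG$-space is a weakly symplectic Banach $LG$-manifold $\calM$ with a proper moment map $\Psi:\calM\to L\lieg^*$, equivariant for the gauge action on connections over the circle. By \cite[Theorem 8.3]{AMM}, the quotient $M$ of $\calM$ by the based loop group is a compact \emph{q-Hamiltonian $G$-space}. That is, it carries an invariant $2$-form $\omega$ and a conjugation-equivariant map $\Phi:M\to G$ such that
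\begin{equation}\label{qHam}
d\omega=-\Phi^*\eta,\qquad \iota(X_M)\omega=-\tfrac12\Phi^*\pair{\theta^L+\theta^R}{X},\qquad \ker\omega\cap\ker d\Phi=0 .
\end{equation}
Here $X\in\lieg$, $\theta^L$ and $\theta^R$ are the Maurer-Cartan forms, and $\eta$ is the Cartan $3$-form. Moreover $\calM$ is the fibre product of $\Phi$ with the holonomy map $L\lieg^*\to G$, which restricts to $\exp$ on the constant connections $\lieg$. As in \cite{L}, we assume $M$ is oriented.

Let $\calB$ be the set of $\beta$ in the positive chamber for which $\calM^\beta\cap\Psi^{-1}(\beta)$ is non-empty. The $G$-orbits of these sets make up the critical set of $\|\Psi\|^2$ \cite{BTW}. This fact serves only to interpret the index set in \eqref{Goal}.

\subsection{Abelianization and twisted DH distributions.}
Let $B\subset\liet^\perp$ be a small open ball about $0$, so that $(u,y)\mapsto u\exp y$ identifies $T\times B$ with an open subset of $G$. From now on
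\[ N=\{(m,x,y)\in M\times\liet\times B:\ \Phi(m)=\exp(x)\exp(y)\}, \]
and $\phi:N\to\liet$, $\psi:N\to B$ are the projections. The manifold $N$ is a $\Lambda$-covering of an open subset of $M$, hence oriented. The map $(\phi,\psi):N\to\liet\times B$ is proper and $N_G(T)$-equivariant. The set $\hX=\psi^{-1}(0)$ is identified with $\Psi^{-1}(\liet)$, and $\phi=\Psi$ there.

Let $\varpi$ be the primitive of $\eta$ on $T\times B$ given by the radial homotopy operator, and put $\oma=\omega+\Phi^*\varpi$. Then $\oma-\phi$ is a closed $T$-equivariant $2$-form on $N$ \cite[Proposition 3.4]{Meinrenken}. The form $\oma$ is $N_G(T)$-invariant. Since $\varpi$ pulls back to zero on $T$, we have $\oma=\omega$ on any submanifold contained in $\hX$.

We choose $B$ so that all this remains true for a larger ball. Then $\phi^{-1}(K)$, for $K$ bounded, is relatively compact in the corresponding larger manifold, so its points have only finitely many walls. By \eqref{Walls}, the critical values of $\phi-\gamma$ on the whole of $N$ form a closed discrete set. We take the balls defining the sets $N_\beta$ to contain none of them other than $\beta$.

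Let $\alpha$ be a closed $G$-equivariant form on $M$, and let $\tau$ be a Thom form for $\liet^\perp$ with compact support in $B$. The distribution studied in \cite{L}, and introduced in \cite{Meinrenken}, is
\[ \frakm=\DHm(N,\oma,\phi,\psi^*\tau\cdot\alpha). \]
It is independent of $\tau$ by Lemma \ref{Stokes}.

\subsection{Cross-sections.}
Let $\beta\in\liet$ and $g=\exp\beta$, with centralizer $G_g$. Decompose $\liet^\perp=\lieg_g^\perp\oplus(\lieg_g/\liet)$ into sums of root spaces, with their complex orientations, and write $\psi=(\psi',\psi'')$ accordingly. In the coordinates $T\times B$, the subgroup $G_g$ is given near $g$ by the vanishing of the $\lieg_g^\perp$-component. The conjugacy class of $g$ has tangent space complementary to $T_gG_g$, so by equivariance $\Phi$ is transverse to $G_g$ along $\Phi^{-1}(g)$.

Hence $\psi'$ is a submersion near the compact set $\hX\cap\phi^{-1}(\beta)\cong\Phi^{-1}(g)$. This set therefore has arbitrarily small invariant neighbourhoods of the form
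\begin{equation}\label{Chart}
Y\times B',\qquad \psi'=\text{projection to the ball }B'\subset\lieg_g^\perp .
\end{equation}
Here $Y$ is an open piece of $\Phi^{-1}(G_g)$, the \emph{cross-section} at $g$. We orient $Y$ so that \eqref{Chart} has the orientation of $N$. The next fact is part of the cross-section theorem of \cite{AMM}.

\begin{lemma}\label{Nondeg}
If $\Phi(m)=g$, then $\omega$ is non-degenerate on $T_mY$.
\end{lemma}
\begin{proof}
Let $u\in T_mY$ be $\omega$-orthogonal to $T_mY$. Put $\zeta=\theta^L(d\Phi(u))=\theta^R(d\Phi(u))\in\lieg_g$. By \eqref{qHam}, $\omega(X_M,u)=-\pair{\zeta}{X}$ for all $X\in\lieg$. Since $\zeta_M$ is tangent to $Y$, taking $X=\zeta$ gives $\zeta=0$. So $u$ is also orthogonal to the $G$-orbit of $m$, whose tangent space spans $T_mM$ together with $T_mY$. Thus $u\in\ker\omega\cap\ker d\Phi=0$.
\end{proof}

\section{The norm-square formula}

\subsection{The basic formula.}
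Fix $\gamma\in\liet$ and let $v=\phi-\gamma$. For $\beta\in\liet$ put
\[ \bbeta=\beta-\gamma,\qquad Z_\beta=\calM^{\bbeta}\cap\Psi^{-1}(\beta)\subset\hX,\qquad
\frakm_{\beta,\gamma}=\DHm^v(N_\beta,\oma,\phi,\psi^*\tau\cdot\alpha). \]
We write $\frakm_\beta=\frakm_{\beta,0}$.

\begin{theorem}\label{Main}
For every $\gamma\in\liet$ there is a locally finite decomposition
\[ \frakm=\sum_{\beta:\,Z_\beta\ne\emptyset}\frakm_{\beta,\gamma}. \]
The term $\frakm_{\beta,\gamma}$ is supported in $\{x:\pair{x-\beta}{\bbeta}\ge0\}$. It is the twisted DH distribution of any $v$-polarized completion of any invariant open neighbourhood of the localizing set in $N_\beta$. For $\gamma=0$ the index set is $W\cdot\calB$, so that \eqref{Goal} holds, and $w_*\frakm_\beta=(-1)^{l(w)}\frakm_{w\beta}$ for $w\in W$.
\end{theorem}
\begin{proof}
Theorem \ref{Torus} and Proposition \ref{Completion} give everything except the index set and the Weyl symmetry. By rule (b), $\frakm_{\beta,\gamma}$ does not depend on $\tau$. If $\tau$ is supported in $\{|y|\le\varepsilon\}$, the localizing set lies in the compact set $N^{\bbeta}\cap\phi^{-1}(\beta)\cap\{|\psi|\le\varepsilon\}$. These sets decrease to $Z_\beta$ as $\varepsilon\to0$, so $\frakm_{\beta,\gamma}=0$ when $Z_\beta$ is empty. For $\gamma=0$, $Z_\beta$ is non-empty exactly when $\beta\in W\cdot\calB$.

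A representative of $w$ in $N_G(T)$ preserves the orientation of $N$, $\oma$ and $\alpha$, and commutes with $\phi$ and $\psi$. It acts on $\liet^\perp$ with determinant $(-1)^{l(w)}$, so it takes $\tau$ to $(-1)^{l(w)}$ times a Thom form. This gives the last statement.
\end{proof}

\subsection{Shifting the origin.}
The terms of \eqref{Goal} can be recovered from those for a small $\gamma$, uniformly in $\beta$.

\begin{proposition}\label{Perturb}
There is $\delta>0$ such that, for all $|\gamma|<\delta$ and all $\beta\in W\cdot\calB$,
\[ \frakm_\beta=\sum_{|\beta'-\beta|<\delta}\frakm_{\beta',\gamma}. \]
The critical values $\beta'$ in this finite sum have the form $\pr_\Delta(\gamma)$, for walls $\Delta$ with $\pr_\Delta(0)=\beta$.
\end{proposition}
\begin{proof}
Let $P$ be the set of points $\pr_{\Delta_m}(0)$ that lie within distance $1$ of $\phi(m)$, for $m\in N$. It contains $W\cdot\calB$. Given such a point, choose $\ell\in\Lambda$ moving $\phi(m)$ into a fixed bounded fundamental domain. Then $\pr_{\Delta_m}(0)+\ell=\pr_\Delta(\ell)$ lies in a fixed bounded set, and $\Delta=\Delta_m+\ell$ is one of finitely many walls. Each $\pr_\Delta(\Lambda)$ is a translate of a lattice, because stabilizers are rational subspaces of $\liet$. So $P$ is finite modulo $\Lambda$, and distinct points of $P$ are at least $2\delta$ apart for some $0<\delta\le1$.

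Let $|\gamma|<\delta$ and $s\in[0,1]$. By \eqref{Walls}, at a zero $m$ of $(\phi-s\gamma)_N$ the value $\phi(m)=\pr_{\Delta_m}(s\gamma)$ is within $|\gamma|$ of $\pr_{\Delta_m}(0)$, which therefore lies in $P$. So the zeros in $\{|\phi-\beta|<\delta\}$ have $\pr_{\Delta_m}(0)=\beta$ and $|\phi(m)-\beta|\le|\gamma|$. On this open set the family of taming maps $\phi-s\gamma$ thus has compact localizing set. Apply rules (b) and (a).
\end{proof}

These finite sums are the terms $\frakm_\beta$ as they are defined in \cite[\S4.2]{L}.

\subsection{Reduction to cross-sections.}
Let $Y$ be the cross-section at $g=\exp\beta$, with the neighbourhood \eqref{Chart} contained in $N_\beta$.

\begin{theorem}\label{Cross}
For every $\gamma$, and every Thom form $\tau''$ for $\lieg_g/\liet$ with sufficiently small support,
\[ \frakm_{\beta,\gamma}=\DHm^v\big(Y,\oma,\phi,(\psi'')^*\tau''\cdot\alpha\big). \]
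\end{theorem}
\begin{proof}
Take $\tau=\tau'\tau''$, where $\tau'$ is a Thom form for $\lieg_g^\perp$. Let the two factors be supported in closed balls $D'\subset B'$ and $D''$, so small that the compact set $\phi^{-1}(\beta)\cap\psi^{-1}(D'\times D'')$ lies in $Y\times B'$. This set contains all zeros of $v_N$ in $N_\beta\cap\psi^{-1}(D'\times D'')$. By rule (a) we may replace $N_\beta$ by $Y\times B'$. There $(\psi')^*\tau'$ is a Thom form for the bundle $Y\times B'\to Y$, and rule (c) applies.
\end{proof}

By Proposition \ref{Completion}, $\frakm_{\beta,\gamma}$ is therefore also the twisted DH distribution of any polarized completion of a small neighbourhood of $Z_\beta$ in $Y$.

\subsection{Genericity conditions.}
We say that $\gamma$ is \emph{generic} if, for all $\beta$ and all $m\in Z_\beta$,
\begin{enumerate}[(G1)]
\item no non-zero weight of $\liet_m$ on $T_mM$ vanishes on $\bbeta$;
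\item no root of $G_g$, where $g=\exp\beta$, vanishes on $\liet_m$.
\end{enumerate}
A weight $a\in\liet_m$ violating (G1) satisfies $\pair{a}{\gamma}=\pair{a}{\phi(m)}$. There are only countably many such equations, since $\pair{a}{\phi}$ is constant on each component of $N^{\liet_m}$. A root $a$ violating (G2) satisfies $\pair{a}{\gamma}=\pair{a}{\beta}\in\mathbb Z$, since $\bbeta\in\liet_m$. So every $\gamma$ outside a countable union of affine hyperplanes is generic. The points called generic in \cite[\S4.3]{L} are shown there to satisfy both conditions.

\begin{lemma}\label{Structure}
Let $\gamma$ be generic, and let $Z$ be a connected component of $Z_\beta$. All points of $Z$ have the same stabilizer $\lieh\subset\liet$. In a neighbourhood of $Z$ the following hold. The manifold $S=Y^{\bbeta}$ equals $Y^\lieh$, lies in $\hX$, and is symplectic for $\oma$. The map $\xi=\phi-\beta$ is a submersion $S\to\lieh^\circ$, and $\xi^{-1}(0)=\{v_Y=0\}=Z$.
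\end{lemma}
\begin{proof}
Let $m\in Z$ and $\lieh=\liet_m$. Linearizing the action of $\lieh$ at $m$, we see from (G1) that $Y^{\bbeta}=Y^\lieh$ near $m$. Stabilizers of nearby points are contained in $\lieh$, so the stabilizer is locally constant along $Z$, hence constant.

By (G2), $\lieh$ fixes no non-zero vector in $\lieg_g/\liet$. So the equivariant map $\psi''$ vanishes on $S$. Thus $S\subset\hX$, and $\oma=\omega$ on $S$. By Lemma \ref{Nondeg}, $T_mS$ is the fixed subspace of a symplectic representation, hence is symplectic. The moment map equation now shows that $\pr_\lieh\phi$ is constant on $S$, and that $d_m(\phi|_S)$ has image $\lieh^\circ$. Finally, the zeros of $v_Y$ lie in $\phi^{-1}(\beta)$ because $Y\subset N_\beta$. They are therefore the points of $S$ where $\xi=0$, and these belong to $Z_\beta$.
\end{proof}

\subsection{Explicit formulas.}
Let $\gamma$ be generic. By Lemma \ref{Structure}, $Z_\beta$ is a finite disjoint union of compact manifolds $Z$. We attach the following data to each of them.

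The torus $T/T_Z$, where $T_Z=\exp\lieh$, acts locally freely on $Z$. Let $s_Z$ be the order of its generic stabilizer, and let $\vol(T/T_Z)$ be its volume for the metric on $\lieh^\circ\cong\liet/\lieh$. Choose an invariant connection $\theta\in\Omega^1(Z)\otimes\lieh^\circ$, with $\theta(X_Z)=X$ for $X\in\lieh^\circ$, and put $F=d\theta$. The form $\oma|_Z$ descends to the reduced symplectic form $\omred$, which orients the orbifold $Z/T$. For an equivariant form $\sigma$, let $\overline\sigma(X)$, $X\in\lieh$, be the horizontal part of $\sigma(X+F)|_Z$. This is the Cartan map; the result is a polynomial on $\lieh$ with values in forms on $Z/T$. Define a form-valued distribution $\calP_Z$ on $\liet$ by
\[ \pair{\calP_Z}{f}=\int_{\lieh^\circ}e^{\omred+\pair{\xi}{F}}f(\beta+\xi)\,d\xi , \]
where $d\xi$ is Euclidean measure.

Let $\calV\to Z$ be the restriction of the normal bundle of $S$ in $Y$. Since $\bbeta$ fixes no non-zero vector in $\calV$, we can write $\calV=\bigoplus_k\calV_k$, where $\calV_k$ is a complex bundle of rank $r_k$ on which $\lieh$ acts with weight $-a_k\in\lieh$, and
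\[ \pair{a_k}{\bbeta}>0 . \]
Let $\epsilon=\pm1$ compare the orientation of $Y$ with the one given by the symplectic form on $S$ and the complex structure on $\calV$. Choose invariant unitary connections on the $\calV_k$ with $\nabla_{X_Z}=L_X$ for $X\in\lieh^\circ$; any invariant connection can be corrected to such a one using $\theta$. The Chern forms $c_j(\calV_k)$ are then basic, and the equivariant Euler class of $\calV$ is represented by
\[ E=\epsilon\prod_k\Big(a_k^{r_k}+c_1(\calV_k)a_k^{r_k-1}+\dots+c_{r_k}(\calV_k)\Big). \]
Let $H_a$ be the Heaviside distribution $f\mapsto\int_0^\infty f(ta)\,dt$, so that $a(\partial)H_a=\delta_0$. With products and powers denoting convolution, put
\[ \calE_Z=\epsilon\prod_k\Big(H_{a_k}^{r_k}\star\sum_{\ell\ge0}\Big(-\sum_{j=1}^{r_k}c_j(\calV_k)H_{a_k}^j\Big)^{\ell}\,\Big). \]
The sums are finite, since the Chern forms are nilpotent. The distribution $\calE_Z$ is supported in the cone spanned by the $a_k$, and summing the geometric series gives $E(\partial)\calE_Z=\delta_0$. Finally, let $\Eul(\lieg_g/\liet)=\prod(-a)$, the product over the positive roots $a$ of $G_g$.

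\begin{theorem}\label{Explicit}
For generic $\gamma$,
\[ \frakm_{\beta,\gamma}=\Eul(\lieg_g/\liet)(\partial)\sum_{Z\subset Z_\beta}\frac{\vol(T/T_Z)}{s_Z}\int_{Z/T}\overline\alpha(\partial)\,\calE_Z\star\calP_Z . \]
\end{theorem}
\begin{proof}
By Lemma \ref{Structure}, we may shrink $S$ to a product $B_1\times Z$, where $B_1\subset\lieh^\circ$ is a ball and $\xi$ is the first projection. We may also choose disjoint tubular neighbourhoods $U=B_1\times\calV$ of the manifolds $S$ in $Y$, in which $v_Y$ vanishes exactly on $Z$. Since $Z$ is compact and $U$ retracts onto it, rule (b) shows that $\DHm^v(U,\sigma)$ depends only on the cohomology class of $\sigma|_Z$.

Take $\tau''$ in Theorem \ref{Cross} with support so small that the localizing set lies in the union of the sets $U$. Since $\psi''=0$ on $Z$, the form $(\psi'')^*\tau''$ restricts there to $\Eul(\lieg_g/\liet)$. By rule (a),
\[ \frakm_{\beta,\gamma}=\Eul(\lieg_g/\liet)(\partial)\sum_Z\frakn_Z,\qquad \frakn_Z=\DHm^v(U,\alpha). \]
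It remains to show that $\frakn_Z$ equals the summand for $Z$ in the statement, which we call $\frakn_Z'$.

\emph{The computation on $S$.} We claim that for every closed equivariant form $\sigma$ on $S$,
\begin{equation}\label{OnS}
\DHm^v(S,\sigma)=\frac{\vol(T/T_Z)}{s_Z}\int_{Z/T}\overline\sigma(\partial)\,\calP_Z .
\end{equation}
On $S$ the vector field $v_S$ is generated by $\xi$. Choose a product metric for which $\theta$ is orthogonal projection to the orbits and $X\mapsto X_Z$ is isometric on $\lieh^\circ$. Then $\lambda=\pair{\xi}{\theta}$ and $\mu=\xi$. By rule (b) we may replace $\oma-\phi$ and $\sigma$ by the pullbacks of $\omred-\beta$ and $\sigma|_Z$. The deformed pair is then $(\omred+t\,d\pair{\xi}{\theta},\ \beta+t\xi)$. Taking $t$ large and rescaling $\xi$ gives
\[ \pair{\DHm^v(S,\sigma)}{f}=\int_{\lieh^\circ\times Z}e^{\pair{d\xi}{\theta}}\,e^{\omred+\pair{\xi}{F}}\,\big(\sigma(-\partial)f\big)(\beta+\xi). \]
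Only the top power of $\pair{d\xi}{\theta}$ contributes. It contains every component of $\theta$, so it picks out the horizontal part of the other factors. Integration by parts in $\xi$ replaces the $\lieh^\circ$-component of $-\partial$ by $F$. Together these steps turn $\sigma$ into $\overline\sigma$. Integration over the orbits gives the factor $\vol(T/T_Z)/s_Z$. No sign appears: the form $\oma-\pair{d\xi}{\theta}$ is horizontal, so $\oma$ and $\omred+\pair{d\xi}{\theta}$ have the same top power along $Z$. This proves \eqref{OnS}.

\emph{Division by the Euler form.} Let $E_0=\epsilon\prod_ka_k^{r_k}$. Then $(E_0-E)^L=0$ for large $L$. Expanding this identity shows that the polynomial $q=E_0^L$ factors as $q=EE'$, where $E'$ is a polynomial in the $a_k$ and the Chern forms. Let $\tau_\calV$ be a Thom form for $U\to S$; its restriction to $Z$ is cohomologous to $E$. Rules (a), (b), (c) and equation \eqref{OnS} give
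\[ q(\partial)\frakn_Z=\DHm^v(U,\tau_\calV E'\alpha)=\DHm^v(S,E'\alpha)
=\frac{\vol(T/T_Z)}{s_Z}\int_{Z/T}E'(\partial)\,\overline\alpha(\partial)\,\calP_Z . \]
Since $q(\partial)\calE_Z=E'(\partial)\delta_0$, the right side equals $q(\partial)\frakn_Z'$.

Both $\frakn_Z$ and $\frakn_Z'$ are supported in $\{x:\pair{x-\beta}{\bbeta}\ge0\}$, the first by Proposition \ref{Support} and the second by inspection. A distribution killed by $a_k(\partial)$ is invariant under translation along $a_k$. Since $\pair{a_k}{\bbeta}>0$, it vanishes if it is supported in this half-space. So $q(\partial)$ is injective on distributions with such support, and $\frakn_Z=\frakn_Z'$.
\end{proof}

\begin{remark}
This is the Paradan-type formula of \cite[\S4.6]{L}, with $\calE_Z$ in the role of the inverse Fourier transform of $\Eul^{-1}_{\bbeta}(\calV)$. In \cite{L} the cross-section carries its symplectic orientation, and $\lieg_g/\liet$ is reoriented to compensate. This multiplies $\epsilon$ and $\Eul(\lieg_g/\liet)$ by the same sign.
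\end{remark}

\section{An example}

Consider the q-Hamiltonian $SU(2)$-space $S^4$ of \cite[\S5.1]{L}, with $\alpha=1$. Choose the coordinate $x$ on $\liet$ so that the weight lattice is $\mathbb Z$ and the positive root is $2$, and let $0<\gamma<1$. For $\beta=0$ the set $Z_\beta$ is a fixed point, and $Y$ is a ball in the standard representation $\mathbb C^2$, with weights $1$ and $-1$. Here $\lieh=\liet$ and $\calP_Z=\delta_0$. Since $\bbeta<0$, we reverse the complex structure on the second factor, so $a_1=-1$, $r_1=2$ and $\epsilon=-1$. Thus $\calE_Z=-H_{-1}\star H_{-1}=x\,\mathbf 1_{(-\infty,0]}\,dx$. Applying $\Eul(\lieg/\liet)(\partial)=-2\,d/dx$ gives
\[ \frakm_{0,\gamma}=-2\cdot\mathbf 1_{(-\infty,0]}\,dx , \]
in agreement with \cite{L}.

\end{document}
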